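\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\keywords{Bratteli diagrams, Vershik maps, Eulerian trails, random orderings}
\subjclass[2020]{Primary 37B10, Secondary 05C45, 37A20}

\begin{document}
\title{Perfect orderings on Bratteli diagrams via Eulerian trails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezuglyi, Kwiatkowski and Yassawi proved that a finite rank Bratteli diagram has a perfect ordering with a prescribed skeleton, provided that its incidence matrices satisfy the balance relations and its associated graphs are positively strongly connected. We give a short proof. Once the minimal and maximal edges into a vertex are glued together, the balance relations become the degree condition in Euler's theorem. The proof gives a necessary and sufficient condition and does not use simplicity of the diagram. We also give a short proof of their theorem that a random ordering is almost surely imperfect if it has more maximal paths than the diagram has minimal components. The same argument shows that on a simple diagram of any rank, almost every perfect ordering is proper.
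\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Ordered Bratteli diagrams provide models for all minimal homeomorphisms of a Cantor set \cite{hps}, and indeed for all aperiodic ones \cite{med}. An ordering on a diagram $B$ assigns a successor to each infinite path that is not maximal. The ordering is called \emph{perfect} (Definition \ref{perfect}) if this assignment extends to a homeomorphism of the path space. Every \emph{proper} ordering, that is, one with a single maximal path and a single minimal path, is perfect. When there are several extremal paths, two questions arise. Which diagrams carry a perfect ordering with prescribed extremal edges? Is an ordering chosen at random perfect?

For diagrams of finite rank, these questions are the subject of the two principal results of Bezuglyi, Kwiatkowski and Yassawi \cite{bky}.\footnote{Statement numbers refer to the arXiv versions of \cite{bky} and \cite{jqy}. Theorem 5.5 of \cite{bky} is quoted in \cite{jqy} as Theorem 5.4.} We give short proofs of both. No result of \cite{bky} is assumed, and no diagram is telescoped. The only theorems we quote without proof are the zero-one laws of Kolmogorov and L\'evy, and these are needed only for the second question.

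Sections \ref{Preliminaries} and \ref{skeletons} contain the definitions and two elementary lemmas. In Section \ref{characterization} we prove the main structural theorem, \cite[Theorem 4.6]{bky}. It says that a choice of extremal edges, or \emph{skeleton}, can be completed to a perfect ordering if the incidence matrices satisfy certain \emph{balance relations} and certain graphs $\mathcal H_n$ are \emph{positively strongly connected}. The proof in \cite{bky} builds a path in $\mathcal H_n$, there called Eulerian, that visits each vertex a prescribed number of times. It does so by a greedy algorithm, which updates a matrix row and the graph at each step and needs a separate procedure for loops. The extension to infinite rank in \cite{by} is based on the same graphs. We instead treat the edges into a vertex $u$ as the \emph{arcs} of a multigraph, and we glue the two extremal edges into one arc. The admissible orders at $u$ then correspond to closed Eulerian trails, and the balance relations say that in-degrees equal out-degrees. This proves the theorem, together with an exact criterion (Theorem \ref{main}).

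In Section \ref{random} we turn to random orderings. By \cite[Theorems 5.1 and 5.5]{bky}, almost all orderings on a finite rank diagram have the same number $j$ of maximal and of minimal paths, and almost all are imperfect if $j$ exceeds the number $q$ of minimal components. For non-simple diagrams the latter is proved there under positivity and growth assumptions on the incidence matrices. Janssen, Quas and Yassawi \cite[Theorem 3.3]{jqy} proved the analogue for infinite rank diagrams with positive incidence matrices, by counting Eulerian trails. Both proofs estimate probabilities at vertices with many incoming edges. We replace the estimates by one observation: if more than half of the orders on a set of at least two arcs are trails, then some trail remains a trail after a cyclic shift, and so is closed. This works in every rank, with no positivity or growth assumption (Proposition \ref{separation}). In finite rank it decides exactly when a random ordering is perfect (Theorem \ref{generic}). One clause of \cite[Theorem 5.5(2)]{bky}, that $j=q$ makes almost every ordering perfect, is false when $q>1$; see Example \ref{counterexample}. We prove all the other assertions of \cite[Theorems 5.1 and 5.5]{bky}.

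Several of our ingredients come from earlier work. Trading visits to vertices for traversals of arcs is the classical device of de Bruijn \cite{db} and Good \cite{good}. Orders on incoming edges are read as Eulerian trails in \cite[Lemma 3.4]{jqy}. Bezuglyi, Niu and Sun \cite{bns} use Euler walks in transition graphs to order diagrams with finitely many minimal components, each carrying one pair of extremal paths. The labels in Section \ref{random} are a version of the clans and tribes of \cite{jqy}, and the use of uniform continuity to relate them is also taken from that paper. The steps that we add are the gluing and the cyclic shift argument.

\section{Ordered diagrams and Eulerian trails}\label{Preliminaries}

\subsection{Bratteli diagrams}

A \emph{Bratteli diagram} $B$ consists of finite non-empty vertex sets $V_0=\{v_0\},V_1,V_2,\ldots$ and finite edge sets $E_1,E_2,\ldots$. An edge $e\in E_n$ has a source $s(e)\in V_{n-1}$ and a range $r(e)\in V_n$. Every vertex is a source, and every vertex except $v_0$ is a range. The entry $f^{(n)}_{u,w}$ of the \emph{incidence matrix} $F_n$ counts the edges from $w\in V_n$ to $u\in V_{n+1}$. The infinite paths $x=(x_1,x_2,\ldots)$ from $v_0$ form a compact subset $X_B$ of $\prod_n E_n$. We write $x|_k$ for the first $k$ edges of a path $x$. Two infinite paths are \emph{tail equivalent} if they differ in only finitely many edges.

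The diagram has \emph{finite rank} if $|V_n|$ is bounded, and its \emph{rank} is then $\liminf_n|V_n|$. It is \emph{simple} if for each $n$ there is $m>n$ such that every vertex of $V_n$ is joined by a path to every vertex of $V_m$. As in \cite{bky}, we always assume that $X_B$ is a Cantor set and that $B$ is \emph{aperiodic}: every infinite path meets infinitely many vertices $u$ with $|r^{-1}(u)|\geq2$.

\subsection{Orderings and Vershik maps}

An \emph{ordering} $\om=(\om_u)$ is a choice of a linear order $\om_u$ on $r^{-1}(u)$ for each $u\neq v_0$. The set of orderings is denoted by $\mathcal O_B$. A path is \emph{maximal} (\emph{minimal}) if all its edges are. There is exactly one maximal and one minimal path from $v_0$ to each vertex. The infinite maximal and minimal paths form closed sets $X_{\max}(\om)$ and $X_{\min}(\om)$, which are non-empty by compactness.

Suppose that the first non-maximal edge of $x$ is $e=x_{n+1}$, and let $e'$ be the successor of $e$. We put
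\begin{equation}\label{successor}
\varphi_0(x)=(y_1,\ldots,y_n,e',x_{n+2},x_{n+3},\ldots),
\end{equation}
where $(y_1,\ldots,y_n)$ is the minimal path to $s(e')$. This defines a continuous bijection $\varphi_0:X_B\setminus X_{\max}(\om)\to X_B\setminus X_{\min}(\om)$.

\begin{definition}\label{perfect}
The ordering $\om$ is \emph{perfect} if $\varphi_0$ extends to a homeomorphism $\varphi_\om$ of $X_B$, called a \emph{Vershik map}. The set of perfect orderings is denoted by $\mathcal P_B$.
\end{definition}

Since $X_B$ is compact, a bijective extension of $\varphi_0$ is a Vershik map as soon as it is continuous at the maximal paths.

\subsection{Eulerian trails}

To distinguish auxiliary graphs from $B$, we call their vertices \emph{nodes} and their edges \emph{arcs}. Let $G$ be a finite directed multigraph, with loops allowed, in which the arc $a$ goes from $\alpha(a)$ to $\beta(a)$. A \emph{trail} is a sequence $(a_1,\ldots,a_p)$ of distinct arcs with $\beta(a_i)=\alpha(a_{i+1})$ for $i<p$. It is \emph{closed} if $\beta(a_p)=\alpha(a_1)$, and \emph{Eulerian} if it uses every arc. We call $G$ \emph{balanced} if in-degree equals out-degree at each node. We call it \emph{connected} if it is connected after directions and isolated nodes are discarded. We recall Euler's theorem with its usual proof.

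\begin{lemma}\label{euler}
Suppose $G$ has at least one arc. Then $G$ has a closed Eulerian trail if and only if it is balanced and connected. In that case all its Eulerian trails are closed.
\end{lemma}

\begin{proof}
Necessity is clear. Let $G$ be balanced and connected. A trail that is not closed enters its last node more often than it leaves it, so it can be prolonged. Hence every longest trail is closed. If a longest trail omitted an arc, some omitted arc would have an endpoint on it. Starting the trail at that endpoint and attaching the arc would give a longer trail.
\end{proof}

\section{Finite rank diagrams with a skeleton}\label{skeletons}

In this section and the next, $B$ has \emph{strict rank $d$}. This means that every $V_n$ with $n\geq1$ is a copy of one set $V$ of size $d$, and that $|r^{-1}(u)|\geq2$ for all $u\neq v_0$.

\subsection{Skeletons and balance relations}

The definitions in this subsection are those of \cite{bky}.

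\begin{definition}\label{skeleton}
A \emph{skeleton} $\mathcal F$ consists of sets $\wt V,\ol V\subset V$ of equal size, and of two distinct edges $\wt e_w,\ol e_w\in r^{-1}(w)$ for each vertex $w\neq v_0$, subject to the following conditions.\footnote{In \cite{bky} some of these edges are left unspecified at level $1$. They may be chosen arbitrarily.} For $w\in V_n$ with $n\geq2$, the sources
\[
\wt s(w):=s(\wt e_w),\qquad \ol s(w):=s(\ol e_w)
\]
lie in $\wt V$ and $\ol V$ respectively, and do not depend on $n$. Moreover $\wt s$ fixes each point of $\wt V$, and $\ol s$ fixes each point of $\ol V$.
\end{definition}

For $v\in\wt V$, the edges $\wt e_v$ at successive levels form an infinite path $M_v$, which passes through $v$ at every level $n\geq1$. Likewise the edges $\ol e_v$, for $v\in\ol V$, form a path $m_v$. An ordering $\om$ \emph{has skeleton $\mathcal F$} if every $\wt e_w$ is maximal and every $\ol e_w$ is minimal. In that case an infinite maximal path meets each $V_n$, $n\geq1$, in $\wt V$, where $\wt s$ is the identity. So the maximal paths are exactly the $M_v$, and similarly the minimal paths are exactly the $m_v$.

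Fix a skeleton $\mathcal F$ and a bijection $\sigma:\wt V\to\ol V$. For $u\in V_{n+1}$ and $w\in V_n$, let $\wt f^{(n)}_{u,w}$ count the edges from $w$ to $u$ other than $\wt e_u$, and let $\ol f^{(n)}_{u,w}$ count those other than $\ol e_u$.

\begin{definition}
The matrix $F_n$ satisfies the \emph{balance relations} if
\begin{equation}\label{balance}
\sum_{w:\ \wt s(w)=v}\wt f^{(n)}_{u,w}\ =\sum_{w:\ \ol s(w)=\sigma(v)}\ol f^{(n)}_{u,w}
\qquad\text{for all }u\in V_{n+1},\ v\in\wt V.
\end{equation}
\end{definition}

\begin{definition}
The nodes of the \emph{associated graph} $\mathcal H_n$ are the non-empty classes
\[
[\ol v,\wt v]=\{w\in V_n:\ \ol s(w)=\ol v,\ \wt s(w)=\wt v\}.
\]
There is an arc from $[\ol v,\wt v]$ to $[\ol v_1,\wt v_1]$ when $\sigma(\wt v)=\ol v_1$. For $u\in V_{n+1}$, the \emph{crossing number} of a class $T$ is $P_u(T)=\sum_{w\in T}\wt f^{(n)}_{u,w}$. The graph $\mathcal H_n$ is \emph{positively strongly connected} if, for every $u\in V_{n+1}$, each class with $P_u>0$ can be reached from each other such class by a directed path through such classes.
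\end{definition}

\subsection{Edges as arcs}

We regard an edge $e\in E_{n+1}$, $n\geq2$, as an arc on the node set $\ol V$, by putting
\begin{equation}\label{labels}
\alpha(e)=\ol s(s(e)),\qquad \beta(e)=\sigma(\wt s(s(e))).
\end{equation}
Thus $\beta(e)=\alpha(e')$ exactly when $\mathcal H_n$ has an arc from the class of $s(e)$ to the class of $s(e')$. We say that an order on $r^{-1}(u)$ \emph{is a trail} if the edges, listed in increasing order, form a trail. The next lemma is the continuity criterion of \cite[Section 3]{bky} in this language.

\begin{lemma}\label{continuity}
Let $\om$ have skeleton $\mathcal F$, and let $\varphi$ be the bijective extension of $\varphi_0$ with $\varphi(M_v)=m_{\sigma(v)}$. Then $\varphi$ is a Vershik map if and only if $\om_u$ is a trail for all but finitely many $u$.
\end{lemma}

\begin{proof}
Let $x$ have first non-maximal edge $e\in E_{n+1}$, where $n\geq2$. Let $e'$ be the successor of $e$, and put $v=\wt s(s(e))$. By \eqref{successor} and \eqref{labels},
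\[
x|_{n-1}=M_v|_{n-1},\qquad \varphi(x)|_{n-1}=m_{\alpha(e')}|_{n-1},\qquad \varphi(M_v)=m_{\beta(e)}.
\]
If such paths $x$ tend to a maximal path, then $n\to\infty$ and $M_v$ is eventually that path. So $\varphi$ is continuous at the finitely many maximal paths if $\beta(e)=\alpha(e')$ for all but finitely many $e$.

Conversely, suppose that $\beta(e)\neq\alpha(e')$ for infinitely many $e$, and choose a path $x$ as above for each of them. Along a subsequence, $v$ and $\alpha(e')$ are constant. Then $x\to M_v$, while $\varphi(x)\to m_{\alpha(e')}\neq\varphi(M_v)$.
\end{proof}

\section{Diagrams that support a perfect ordering with a given skeleton}\label{characterization}

We now glue the two extremal edges into each vertex, so that an order with prescribed first and last edges becomes a cyclic order.

\begin{definition}\label{glued}
Let $u\in V_{n+1}$, $n\geq2$. The multigraph $G_u$ has node set $\ol V$. Its arcs are the edges in $r^{-1}(u)\setminus\{\ol e_u,\wt e_u\}$, with endpoints given by \eqref{labels}, together with one further arc $*$, for which
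\[
\alpha(*)=\alpha(\wt e_u),\qquad \beta(*)=\beta(\ol e_u).
\]
\end{definition}

For simple $B$, the implication (1)$\Rightarrow$(3) below is \cite[Theorem 4.6]{bky}. The non-simple case is the subject of \cite[Remark 4.7]{bky}.

\begin{theorem}\label{main}
Let $B$ be a Bratteli diagram of strict rank $d$, let $\mathcal F$ be a skeleton on $B$, and let $\sigma:\wt V\to\ol V$ be a bijection. Consider the following statements.
\begin{enumerate}
\item For all large $n$, the matrix $F_n$ satisfies the balance relations and $\mathcal H_n$ is positively strongly connected.
\item For all large $n$, the matrix $F_n$ satisfies the balance relations and $G_u$ is connected for every $u\in V_{n+1}$.
\item There is a perfect ordering $\om$ with skeleton $\mathcal F$ such that $\varphi_\om(M_v)=m_{\sigma(v)}$ for every $v\in\wt V$.
\end{enumerate}
Then \textup{(1)} implies \textup{(2)}, and \textup{(2)} is equivalent to \textup{(3)}.
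\end{theorem}

\begin{proof}
(2)$\Leftrightarrow$(3). An order $\ol e_u<e_1<\dots<e_p<\wt e_u$ on $r^{-1}(u)$ is a trail if and only if $(*,e_1,\ldots,e_p)$ is a closed Eulerian trail of $G_u$. The orders at different vertices can be chosen independently. So, by Lemmas \ref{continuity} and \ref{euler}, statement (3) holds if and only if all but finitely many $G_u$ are balanced and connected. Now the arcs of $G_u$ end at the nodes $\beta(e)$ with $e\in r^{-1}(u)\setminus\{\wt e_u\}$, and begin at the nodes $\alpha(e)$ with $e\in r^{-1}(u)\setminus\{\ol e_u\}$, counted with multiplicity. Hence the left side of \eqref{balance} is the in-degree of $\sigma(v)$ in $G_u$, and the right side is its out-degree.

(1)$\Rightarrow$(2). Let $n$ be large, let $u\in V_{n+1}$, and let $e\neq *$ be an arc of $G_u$. Neither $\ol e_u$ nor $e$ equals $\wt e_u$, so the classes of $s(\ol e_u)$ and $s(e)$ have $P_u>0$. Join the first to the second by a shortest directed path $T_0,\ldots,T_l$, $l\geq0$, through classes with $P_u>0$. For $1\leq i\leq l$, choose $e_i\in r^{-1}(u)\setminus\{\wt e_u\}$ with source in $T_i$. The classes are distinct, so the $e_i$ are distinct and differ from $\ol e_u$. Therefore $(*,e_1,\ldots,e_l)$ is a trail in $G_u$. It ends at $\beta(e)$, because $s(e)\in T_l$. So every arc lies in the component of $*$.
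\end{proof}

\begin{example}
Statement (1) is strictly stronger than (2), even for simple diagrams. Let $V=\{1,2,3,4\}$. At every level $n\geq2$, let the sources of the edges into $1,2,3,4$, listed in increasing order, be
\[
12341,\qquad 23412,\qquad 34123,\qquad 123
\]
respectively. The diagram is simple. The extremal edges form a skeleton with $\wt V=\ol V=\{1,2,3\}$, $\ol s(4)=1$ and $\wt s(4)=3$. Take $\sigma=(1\,2\,3)$. Edges with source $1,2,3,4$ are then arcs $1\to2$, $2\to3$, $3\to1$, $1\to1$ respectively. All four orders are trails, so (3) holds. For $u=4$, however, the only classes with $P_u>0$ are $[1,1]$ and $[2,2]$, and there is no arc from the second to the first.
\end{example}

\section{Random orderings on a diagram}\label{random}

This section does not depend on Sections \ref{skeletons} and \ref{characterization}. Let $\mu$ be the completed product measure on $\mathcal O_B$ under which the orders $\om_u$ are independent and uniformly distributed. Let $\Sigma_n$ be the finite $\sigma$-algebra generated by the $\om_u$ with $u\in V_1\cup\dots\cup V_n$. We use two standard facts \cite[\S\S4.11, 14.2]{wil}. By Kolmogorov's zero-one law, a Borel function on $\mathcal O_B$ that is unaffected by changing finitely many $\om_u$ is almost everywhere constant. By L\'evy's zero-one law, if $A$ is a Borel set, then $\mu(A\mid\Sigma_n)(\om)\to1$ for almost every $\om\in A$.

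Let $B_n$ be the undirected graph obtained from $B$ by deleting $V_0,\ldots,V_{n-1}$. From level $n$ on, an infinite path stays in one connected component of $B_n$, and we say that it \emph{lies in} that component.

\begin{proposition}\label{separation}
Let $B$ be an aperiodic Bratteli diagram of finite or infinite rank. For almost every $\om$ the following holds. If $\om$ is perfect, then for each $k\geq1$ there is $n$ such that any two minimal paths lying in the same component of $B_n$ have the same first $k$ edges.
\end{proposition}

\begin{proof}
Fix $l\geq k$ and a map $g$ from the paths of length $l$ starting at $v_0$ to those of length $k$. Given $\om$ and a vertex $w$ of level $n\geq l$, put
\[
\alpha(w)=(\text{minimal path to }w)|_k,\qquad
\beta(w)=g\bigl((\text{maximal path to }w)|_l\bigr).
\]
These labels are $\Sigma_n$-measurable. Regard each edge with source $w$ as an arc from $\alpha(w)$ to $\beta(w)$. If $u$ has level greater than $l$, then by definition
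\begin{equation}\label{inherit}
\text{the first arc of $\om_u$ begins at $\alpha(u)$, and the last ends at $\beta(u)$.}
\end{equation}
Let $A=A(k,l,g)$ be the closed set of orderings for which $\om_u$ is a trail at every such $u$.

For each $k$, a perfect ordering $\om$ belongs to some $A(k,l,g)$. Indeed, uniform continuity gives $l$ and $g$ with $\varphi_\om(x)|_k=g(x|_l)$ for all $x$. If $e\in E_{n+1}$, $n\geq l$, has successor $e'$, take a path $x$ whose first non-maximal edge is $e$. Then $\beta(s(e))=g(x|_l)=\varphi_\om(x)|_k=\alpha(s(e'))$.

There are countably many triples $(k,l,g)$. So by L\'evy's law it suffices to find the required $n$ when $\om\in A$ and there is $N\geq l$ such that
\[
\mu(A\mid\Sigma_i)(\om)>\tfrac12\qquad\text{for all }i\geq N.
\]
Let $u\in V_{i+1}$ with $i\geq N$, and suppose that $p=|r^{-1}(u)|\geq2$. Given $\Sigma_i$, the endpoints of the arcs in $r^{-1}(u)$ are fixed and their order is uniform. Hence more than half of the orders on these arcs are trails. The cyclic shift permutes the orders, so there is a trail $(e_1,\ldots,e_p)$ such that $(e_2,\ldots,e_p,e_1)$ is also a trail. This trail is closed. By Lemma \ref{euler} the trail $\om_u$ is closed too, and \eqref{inherit} gives $\alpha(u)=\beta(u)$.

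By aperiodicity and compactness there is $n>N$ such that every path from $V_N$ to $V_n$ meets, after level $N$, a vertex with at least two incoming edges. By \eqref{inherit}, a vertex with only one incoming edge has the same labels as the source of that edge. Therefore $\alpha=\beta$ at every vertex of $B_n$. So for $u$ of level greater than $n$, the trail $\om_u$ consists of loops, and these must all be based at $\alpha(u)$. This says that $\alpha(s(e))=\alpha(r(e))$ for every edge $e$ of $B_n$. Thus $\alpha$ is constant on each component of $B_n$. On the vertices of a minimal path $m$, its value is $m|_k$.
\end{proof}

Every vertex of $B_n$ is joined to $V_n$. Hence $B_n$ is connected if $B$ is simple, and also if $F_n$ has a strictly positive row. Since a perfect ordering has equally many maximal and minimal paths, we obtain the following corollary, which contains \cite[Theorem 3.3]{jqy}.

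\begin{corollary}\label{proper}
Let $B$ have any rank. Suppose that $B$ is simple, or that every $F_n$ has a strictly positive row. Then the perfect orderings that are not proper form a null set.
\end{corollary}

Now let $B$ have rank $d$. Each component of $B_n$ meets all later levels, so there are at most $d$ components. Let $c$ be the largest number of components of any $B_n$. A \emph{minimal component} of $B$ is a minimal non-empty closed subset of $X_B$ that is invariant under tail equivalence.

\begin{theorem}\label{generic}
Let $B$ be an aperiodic Bratteli diagram of rank $d$ with $q$ minimal components.
\begin{enumerate}
\item There is $j\in\{1,\ldots,d\}$ such that almost every ordering has exactly $j$ maximal and $j$ minimal paths.
\item We have $c\leq q\leq j$. If $j=c$, then $\mu(\mathcal P_B)=1$. If $j>c$, and in particular if $j>q$, then $\mu(\mathcal P_B)=0$.
\item Suppose that $B$ is simple, or that every $F_n$ has a strictly positive row. Then $\mu(\mathcal P_B)=1$ if $j=1$, and $\mu(\mathcal P_B)=0$ if $j>1$.
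\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use Kolmogorov's law as in \cite{bky}, and symmetry as in \cite{jqy}. Two maximal paths through the same vertex agree up to that vertex. So distinct maximal paths are eventually disjoint, and $1\leq|X_{\max}(\om)|\leq d$. The function $|X_{\max}(\om)|$ is Borel, since by compactness it equals
\[
\lim_{k\to\infty}\lim_{n\to\infty}\bigl|\{(\text{maximal path to }w)|_k:\ w\in V_n\}\bigr|.
\]
For each $n$ it also equals the number of infinite maximal paths starting in $V_n$, so it does not depend on the orders at the first $n$ levels. It is therefore almost everywhere equal to a constant $j$. Reversing every $\om_u$ preserves $\mu$ and exchanges maximal and minimal paths.

(2) Choose $n$ such that $B_n$ has $c$ components. Sorting paths by the component in which they lie partitions $X_B$ into non-empty clopen tail invariant sets $X_1,\ldots,X_c$. Each contains a minimal component, so $c\leq q$. Every non-empty closed tail invariant set contains a maximal path: take a path in the set, replace its first $i$ edges by the maximal path to the same vertex, and pass to a limit point as $i\to\infty$. It likewise contains a minimal path. Distinct minimal components are disjoint, so $q\leq j$.

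If $j=c$, then almost surely each $X_i$ contains exactly one maximal path $M^i$ and one minimal path $m^i$. Extend $\varphi_0$ by $M^i\mapsto m^i$. If non-maximal paths $x$ tend to $M^i$, then by \eqref{successor} every limit point of $\varphi_0(x)$ is minimal and belongs to $X_i$, so it is $m^i$. Hence $\om$ is perfect.

If $j>c$, let $\om$ have $j$ minimal paths, and choose $k$ so that their initial segments of length $k$ are distinct. For every $n$, two of these paths lie in the same component of $B_n$. By Proposition \ref{separation}, almost no such $\om$ is perfect.

(3) In both cases $c=1$.
\end{proof}

Suppose that every $F_n$ has a strictly positive row, with an entry tending to infinity. It is asserted in \cite[Theorem 5.5(2)]{bky} that $j=q$ then implies $\mu(\mathcal P_B)=1$. By Theorem \ref{generic}(3), this is correct when $q=1$, while $j=q>1$ implies $\mu(\mathcal P_B)=0$. The latter case does occur.

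\begin{example}\label{counterexample}
Let $V_n=\{1,2,3\}$ and
\[
F_n=\begin{pmatrix}2&0&0\\0&2&0\\ n&n&2\end{pmatrix},\qquad n\geq1.
\]
The paths that stay at $1$ form a minimal component, as do those that stay at $2$, and each of these sets contains exactly one maximal path. Any other path eventually stays at $3$, and its tail class accumulates on both sets. So $q=2$. Such a path can be maximal only if, for all large $n$, the maximal edge into $3\in V_{n+1}$ has source $3$. These events are independent and have probabilities $1/(n+1)$, so this almost never happens. Thus $j=q=2$. But $c=1$, so $\mu(\mathcal P_B)=0$. This agrees with \cite[Section 3.3]{bky}, where diagrams of this form are shown to have no perfect ordering at all.
\end{example}

\end{document}
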